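\documentclass[12pt]{article}
\usepackage{amsmath}
\title{Emergence of cosmic space and the exact conditions for horizon entropy maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Padmanabhan's law of emergence attributes cosmic expansion to the mismatch between the surface and bulk degrees of freedom of the horizon. It has been argued that this law drives the horizon entropy $S$ to a maximum, with $\dot S\ge0$ always and $\ddot S<0$ in the long run. The argument presumes that the mismatch decreases monotonically to zero. We replace this presumption by the dynamics of matter, for a Friedmann universe with interacting scalar fields and fluids, of any spatial curvature, in $(n+1)$ dimensional Einstein, Gauss-Bonnet and Lovelock gravity. We prove that holographic equipartition is attained, but that concavity can fail. For a single field of mass $m$ it holds if and only if $m\le nH_*/2$, where $H_*$ is the final Hubble parameter. We then establish a form of entropy maximization that holds for all these universes: at late times, the entropy gained in an interval $\tau$ is less than that gained in the preceding one, provided $nH_*\tau\ge y_*$. Here $y_*\simeq2.983$ solves $\cosh y_*=1+y_*^2$, and this constant is the best possible. One Hubble time is therefore always enough. In four dimensions, the mass bound and the Hubble time law are also proved for the event horizon of inhomogeneous universes with no symmetry.
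\end{abstract}

\section{Introduction}

Horizons carry entropy and temperature \cite{Bek,Haw,GH}, and the Einstein equation can be recovered from the Clausius relation applied to them \cite{Jac}. These facts suggest that gravity is the macroscopic description of some underlying degrees of freedom. Padmanabhan carried this view into cosmology by proposing that space emerges at a rate fixed by the holographic discrepancy $N_{surf}-N_{bulk}$ \cite{Pad}. Cai \cite{Cai} and Yang et al. \cite{Yang} extended the proposal to Gauss-Bonnet and Lovelock gravity, and Sheykhi \cite{She} included spatial curvature. The resulting laws were later derived from the unified first law of thermodynamics \cite{MKM,KBM}, and brought into a common form \cite{BKM}.

A second link with thermodynamics concerns the final state. Pav\'on and Radicella proposed that the entropy of the universe, like that of an ordinary system nearing equilibrium, should be increasing and ultimately concave \cite{RP,PR}. In terms of cosmic time the requirement reads
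\begin{equation}\label{PR}
\dot S\ge0\quad\text{always},\qquad \ddot S<0\quad\text{for all sufficiently large }t .
\end{equation}
Krishna and Mathew argued that the law of emergence implies (\ref{PR}), first for flat universes \cite{KM1,KM2} and then for any curvature \cite{KM3}. This is a principal conclusion of the study by Krishna, Hassan Basari and Mathew \cite{KBM}, and the same test continues to be applied to generalized entropies \cite{Sha}. The argument takes a final de Sitter state as given, and infers that the discrepancy decreases because it is non-negative and tends to zero. Such a function need not be monotonic, so the second condition in (\ref{PR}) has remained unproved. Related theorems do not settle it. Carroll and Chatwin-Davies deduced a de Sitter future from an entropy that increases to a finite limit \cite{CC}, and Maeda et al. obtained an area law and an area bound for the cosmological event horizon \cite{Mae}. Neither result controls $\ddot S$.

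In this paper we determine when (\ref{PR}) is true, and we find the law that holds when it is false. Section 2 sets up the law of emergence for all the gravity theories at once. In section 3, we prove that equipartition is reached and compute the entropy production in the last stage. Section 4 contains the main results, namely the criterion for concavity and a universal law of entropy maximization with its optimal time scale. In section 5, we remove homogeneity and isotropy. Our conclusions are given in section 6.

\section{Law of emergence and the growth of horizon entropy}

We first recall the known relation between the emergence of space and entropy production. Consider an $(n+1)$ dimensional FRW universe, $n\ge3$, with curvature index $k$. The apparent horizon has radius $r_A$, area $A$ and areal volume $V$, where
\begin{equation}
z\equiv r_A^{-2}=H^2+\frac{k}{a^2},\qquad A=n\Omega_nr_A^{n-1},\qquad V=\Omega_nr_A^n,
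\end{equation}
and $\Omega_n$ is the volume of the unit ball. The Friedmann equation and the horizon entropy are governed by one function $f$ \cite{CK,AC},
\begin{equation}\label{fried}
f(z)=K\rho,\qquad \frac{dS}{dr_A}=\frac{(n-1)A}{4L_P^{n-1}r_A}f'(z),\qquad K=\frac{16\pi L_P^{n-1}}{n(n-1)} .
\end{equation}
In Einstein gravity $f=z$, in Gauss-Bonnet gravity $f=z+\tilde\alpha z^2$, and in Lovelock gravity $f=\sum_{i=1}^{[n/2]}\hat c_iz^i$ with $\hat c_1=1$. The cosmological constant is counted in $\rho$. We shall never use that $f$ is a polynomial, so the Friedmann equations obtained from generalized entropy-area relations \cite{CCH} are included, subject to the conditions on $f$ given below.

With the degrees of freedom \cite{Cai,She}
\begin{equation}
N_{surf}=\frac{n-1}{2(n-2)}\frac{Ar_A^2f(z)}{L_P^{n-1}},\qquad
N_{bulk}=-4\pi r_AV\,\frac{(n-2)\rho+np}{n-2},
\end{equation}
the law of emergence can be written in terms of the entropy \cite{KM3,BKM}. Using (\ref{fried}) and $\dot\rho=-nH(\rho+p)$, it takes the form
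\begin{equation}\label{loe}
\dot S=\frac{(n-2)H}{2}\,(N_{surf}-N_{bulk})=\beta\,(\rho+p),\qquad \beta=2\pi Ar_A^2H .
\end{equation}
The equality of the first and last members is the content of the unified first law $dE=TdS+WdV$ \cite{AC,MKM}. In an expanding universe, $\dot S\ge0$, $N_{bulk}\le N_{surf}$ and $\rho+p\ge0$ are thus the same condition.

Let us now differentiate (\ref{loe}) at a time when $\rho+p>0$. With $q=-\ddot a/(aH^2)$ and $c_s^2=\dot p/\dot\rho$, the logarithmic derivatives of $r_A$, $H$ and $\rho+p$ are $H(1+qH^2r_A^2)$, $-H(1+q)$ and $-nH(1+c_s^2)$ respectively. Hence
\begin{equation}\label{exact}
\ddot S=H\dot S\left\{\left[(n+1)H^2r_A^2-1\right]q-nc_s^2\right\}.
\end{equation}
The couplings have dropped out. For a flat universe, the entropy is concave precisely when $q<c_s^2$, and a fluid with $c_s^2\ge0$ meets this throughout the accelerating era. For a scalar field, however, $c_s^2$ is unbounded in both directions near each turning point. The sign of $\ddot S$ must therefore be found from the equations of motion of matter.

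\section{Approach to holographic equipartition}

In this section we derive the final state instead of assuming it, and then find how the entropy approaches its limit.

\subsection{The class of universes}

We make the following assumptions.
\begin{itemize}
\item[(a)] There are finitely many scalar fields $\phi=(\phi^I)$, possibly none, obeying
\begin{equation}\label{kg}
\ddot\phi+nH\dot\phi+\nabla U(\phi)=0 .
\end{equation}
The potential is smooth and positive, its sublevel sets are compact, and its critical points are non-degenerate. Some of the fields may be angles, as axions are.
\item[(b)] There are finitely many separately conserved fluids, possibly none. For each, $\rho_j(a)\to0$ as $a\to\infty$, and
\begin{equation}\label{fluid}
\rho_j+p_j=C_ja^{-\gamma_j}[1+g_j(a)]>0,\qquad C_j,\gamma_j>0,
\end{equation}
where $g_j$ is smooth, and $g_j$ and $ag_j'$ decay as a power of $a$. This covers every non-phantom constant equation of state. It also covers collisionless gases of massive particles with bounded momenta, for which $\gamma_j=n$.
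\item[(c)] At an initial time $t_0$ we have $H>0$. The function $f$ is smooth for $z>0$, tends to zero as $z\to0$, and satisfies $f'>0$ for $0<z\le z(t_0)$. The couplings may have either sign.
\item[(d)] If $k=1$, then $a(t_0)^2z_{min}>1$, where $f(z_{min})=K\min U$.
\end{itemize}
Condition (d) rules out recollapse, and any closed universe that grows without bound satisfies it at some time. No smallness is imposed on the initial data. The total density and enthalpy are
\begin{equation}
\rho=\tfrac12|\dot\phi|^2+U+\sum_j\rho_j,\qquad \rho+p=|\dot\phi|^2+\sum_j(\rho_j+p_j).
\end{equation}

\subsection{The final state}

The argument here is an energy argument of the kind familiar from cosmic no-hair theorems \cite{Wald,Ren}. As long as $H>0$, the density does not increase and stays above $\min U$. Therefore $z_{min}\le z\le z(t_0)$, and
\begin{equation}
H^2\ge z_{min}-\frac{\max(k,0)}{a(t_0)^2}>0 .
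\end{equation}
So $H$ remains between two positive constants, and $(\phi,\dot\phi)$ remains in a compact set. The solution exists for all $t\ge t_0$, and $a$ grows at least exponentially. The derivative
\begin{equation}\label{Hdot}
\dot H=\frac{k}{a^2}-\frac{nK(\rho+p)}{2f'(z)}
\end{equation}
is bounded, and by (\ref{kg}) so are the second and third derivatives of $\phi$.

A function with a convergent integral and a bounded derivative tends to zero. Since $\int nH|\dot\phi|^2dt\le\rho(t_0)$, this gives $\dot\phi\to0$. Applied to $\ddot\phi$, it then gives $\ddot\phi\to0$. Thus $\nabla U(\phi)\to0$. The compact set contains finitely many critical points, so $\phi$ converges to one of them, $\phi_*$. It follows that $H\to H_*$, where $f(H_*^2)=KU(\phi_*)$. From (\ref{loe}) we conclude:

\emph{Every universe satisfying (a)--(d) expands for ever, $N_{surf}-N_{bulk}$ is non-negative and tends to zero, and $S$ is non-decreasing and tends to the entropy of the de Sitter horizon of radius $1/H_*$.}

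From now on we exclude exact de Sitter space, in which there is no fluid, $\phi\equiv\phi_*$ and $S$ is constant.

\subsection{Entropy production in the last stage}

Put $\phi_*=0$ and rotate the fields so that the Hessian of $U$ at this point is diagonal, with entries $m_I^2\ne0$. Negative entries are allowed, so solutions that end on a saddle are included. Write $\Gamma=nH_*$. We call a field critical if $m_I^2=\Gamma^2/4$ and heavy if $m_I^2>\Gamma^2/4$. For a heavy field we define
\begin{equation}
\omega_I=\sqrt{m_I^2-\Gamma^2/4},\qquad s_I=\frac{2\omega_I}{\Gamma},\qquad \mu_I=\frac{2m_I}{\Gamma}=\sqrt{1+s_I^2}.
\end{equation}
Below, $\epsilon$ denotes a positive number that may decrease from one formula to the next.

Since $\nabla U(\phi)=[\int_0^1\nabla^2U(u\phi)du]\,\phi$, the vector $Y=(\phi,\dot\phi)$ satisfies exactly
\begin{equation}
\dot Y=[\mathsf L+\mathsf R(t)]Y,\qquad \mathsf R=O(|\phi|+|H-H_*|).
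\end{equation}
Here $\mathsf L$ is the constant matrix of the equations $\ddot\phi^I+\Gamma\dot\phi^I+m_I^2\phi^I=0$. Its eigenvalues are $-\Gamma/2\pm(\Gamma^2/4-m_I^2)^{1/2}$, and none has zero real part. We use Perron's theorem \cite[Ch.~IV]{Cop}: if $\mathsf R(t)\to0$, then for a non-zero solution $t^{-1}\ln|Y|$ converges to the real part of an eigenvalue of $\mathsf L$. Call the limit $-\lambda$. As $Y\to0$, we have $\lambda>0$. Consequently $Y$, $\rho-U(0)$, $H-H_*$, $\dot H$ and $\mathsf R$ all decay exponentially.

Choose $\epsilon$ so that $\mathsf RY=O(e^{-(\lambda+2\epsilon)t})$ and no eigenvalue has its real part in $[-\lambda-\epsilon,-\lambda)$. Let $\Pi$ be the spectral projection for the eigenvalues with real part at least $-\lambda$. Variation of constants gives, for some constant vector $c$,
\begin{equation}
Y=e^{t\mathsf L}c-\int_t^\infty e^{(t-u)\mathsf L}\,\Pi\mathsf RY\,du+\int_{t_0}^te^{(t-u)\mathsf L}(1-\Pi)\mathsf RY\,du .
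\end{equation}
Both integrals and $e^{t\mathsf L}(1-\Pi)c$ are $O(e^{-(\lambda+\epsilon)t})$. With $Y_0=e^{t\mathsf L}\Pi c$ we therefore have
\begin{equation}
Y=Y_0+O(e^{-(\lambda+\epsilon)t}),\qquad \dot Y=\dot Y_0+O(e^{-(\lambda+\epsilon)t}),
\end{equation}
where the second relation follows from the equation for $Y$. Perron's limit forces $Y_0$ to be non-zero and to contain only modes of real part $-\lambda$.

If $\lambda\ne\Gamma/2$, these modes are pure real exponentials, and the leading part of $|\dot\phi|^2$ is a positive multiple of $e^{-2\lambda t}$. If $\lambda=\Gamma/2$, only critical and heavy fields occur in $Y_0$. A critical field contributes $e^{-\Gamma t}$ times the square of a polynomial of degree at most one. A heavy field contributes a non-negative multiple of $e^{-\Gamma t}[1+\cos(2\omega_It+\psi_I)]$.

The remaining ingredients are simpler. Since $ae^{-H_*t}$ converges exponentially to a positive constant, each fluid contributes a positive multiple of $e^{-\gamma_jH_*t}$ to $\rho+p$. The relative error is $O(e^{-\epsilon t})$, also after one differentiation. Likewise $\beta$ converges exponentially to a positive constant and $\dot\beta=O(e^{-\epsilon t})$. Let $\nu$ be the smallest of the rates $2\lambda$ and $\gamma_jH_*$, omitting $2\lambda$ if $Y\equiv0$. Equation (\ref{loe}) now yields
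\begin{equation}\label{asym}
\dot S=e^{-\nu t}\left[P(t)+O(e^{-\epsilon t})\right],\qquad
\ddot S=e^{-\nu t}\left[\dot P-\nu P+O(e^{-\epsilon t})\right],
\end{equation}
and every solution is of one of two types.
\begin{itemize}
\item \emph{Type I.} $P$ is a positive constant, or a quadratic polynomial with positive leading coefficient plus a finite sum of cosines.
\item \emph{Type II.} $\nu=\Gamma$ and
\begin{equation}\label{typeII}
P=Q\Big[1+\sum_I\xi_I\cos(2\omega_It+\psi_I)\Big],\qquad Q>0,\quad \xi_I>0,\quad \sum_I\xi_I\le1,
\end{equation}
where the sum runs over a non-empty set of heavy fields.
\end{itemize}
In type II, the quantities $e^{\Gamma t}(\dot\phi^I)^2$ and $e^{\Gamma t}m_I^2(\phi^I)^2$ have the same late-time average. Hence $\xi_I$ is the time-averaged share of field $I$ in the energy that dilutes as $a^{-n}$. The remainder, $1-\sum\xi_I$, belongs to dust and to critical fields.

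\section{Holographic equipartition and the maximization of horizon entropy}

We have seen that the first condition in (\ref{PR}) always holds and that equipartition is always reached. We shall now examine the second condition.

\subsection{Concavity at each instant: a bound on the mass}

For type I, equation (\ref{asym}) gives $\ddot S<0$ at all late times. For type II, we use $|2i\omega_I-\Gamma|=\Gamma\mu_I$ to find
\begin{equation}\label{Sdd}
\ddot S=\Gamma Qe^{-\Gamma t}\Big[-1+\sum_I\xi_I\mu_I\cos(2\omega_It+\psi_I')+o(1)\Big],
\end{equation}
with $\psi_I'=\psi_I+\arg(2i\omega_I-\Gamma)$. Let $\Xi$ be the supremum over $t$ of the sum in (\ref{Sdd}). The sum is almost periodic with zero mean. At arbitrarily late times, it therefore comes arbitrarily close to $\Xi$ and also takes non-positive values. If the frequencies are rationally independent, Kronecker's theorem lets the phases align. In that case, and in particular for one heavy field,
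\begin{equation}\label{Xi}
\Xi=\frac{2}{nH_*}\sum_I\xi_Im_I .
\end{equation}
We arrive at the following criterion.

\emph{The conditions (\ref{PR}) hold for all solutions of type I, and for those of type II with $\Xi<1$. If $\Xi>1$, then $\ddot S$ changes sign infinitely often.}

The borderline value $\Xi=1$ depends on subleading terms and is not decided here. It cannot occur for a single field without fluids. Such a solution is of type I unless the field is heavy, and then $\xi=1$ and $\Xi=\mu>1$. So for a single field, in each of the gravity theories and for each curvature,
\begin{equation}\label{mass}
\ddot S<0\ \text{ at all late times}\quad\Longleftrightarrow\quad m^2\le\frac{n^2H_*^2}{4}.
\end{equation}
The threshold is the familiar point of critical damping in de Sitter space.

The potential $U=U(0)+m^2\phi^2/2$ with $m>nH_*/2$ thus gives a counterexample to the implication asserted in \cite{KBM,KM1,KM2,KM3}. The law of emergence holds, $N_{bulk}\le N_{surf}$ at all times, and the universe tends to de Sitter space, yet (\ref{PR}) fails. The discrepancy is proportional to $\dot\phi^2$, so it drops to zero at every turning point and then grows again. For the same reason $S$ is not concave in the scale factor or in any other regular time variable, since a non-decreasing concave function is constant beyond a stationary point.

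The failure affects realistic models. For $n=3$, $H_*\simeq1.2\times10^{-33}$ eV and the ultralight dark matter mass $m=10^{-22}$ eV \cite{HBG}, equation (\ref{Xi}) shows that concavity is lost once a homogeneous field makes up more than about $2\times10^{-11}$ of the pressureless matter.

\subsection{Concavity over a finite time: a universal law}

Thermodynamic statements usually refer to times longer than the microscopic periods. Here the period $\pi/\omega_I$ diverges as the mass approaches the threshold, so it is not evident that one averaging time can serve for all matter. We will now show that it can. Consider
\begin{equation}\label{diff}
\Delta_\tau S(t)=[S(t+\tau)-S(t)]-[S(t)-S(t-\tau)]=\int_{-\tau}^{\tau}(\tau-|u|)\,\ddot S(t+u)\,du .
\end{equation}
This compares the entropy gained in two successive intervals. For type I it is negative at late times for every $\tau$. For type II, put $y=\Gamma\tau$ and insert (\ref{Sdd}) in (\ref{diff}). We need
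\begin{equation}
\int_{-\tau}^{\tau}(\tau-|u|)e^{-\zeta u}du=\frac{2(\cosh\zeta\tau-1)}{\zeta^2},\qquad
|\cosh(y-isy)-1|=\cosh y-\cos sy,
\end{equation}
with $\zeta=\Gamma$ and $\zeta=\Gamma(1-is_I)$. The result, for suitable constant phases $\psi_I''$, is
\begin{equation}\label{DS}
\Delta_\tau S=\frac{2Qe^{-\Gamma t}}{\Gamma}\Big[1-\cosh y+\sum_I\xi_I\,\frac{\cosh y-\cos s_Iy}{\mu_I}\cos(2\omega_It+\psi_I'')+o(1)\Big].
\end{equation}
Because $\sum\xi_I\le1$, the bracket is eventually negative if each $s=s_I$ satisfies
\begin{equation}\label{key}
1-\cos sy<\big(\sqrt{1+s^2}-1\big)(\cosh y-1).
\end{equation}

The function $(\cosh y-1)/y^2$ increases strictly from $1/2$ to infinity. So there is a unique $y_*>0$ with
\begin{equation}\label{ystar}
\cosh y_*=1+y_*^2,\qquad y_*\simeq2.983 .
\end{equation}
The values $\cosh\sqrt3<4$ and $\cosh3>10$ show that $\sqrt3<y_*<3$. We claim that (\ref{key}) holds for every $s>0$ when $y\ge y_*$.

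To see this, note that $1/\sin^2v\ge1/v^2+1/3$. For $0<v<\pi$ this holds because the Laurent series of $1/\sin^2v$ has positive coefficients, and for $v\ge\pi$ because the right hand side is less than one. Take $v=sy/2$. Using in turn $y^2>3$, $\sqrt{1+s^2}<1+s^2/2$ and $y^2\le\cosh y-1$, we get
\begin{equation}
\begin{split}
1-\cos sy&\le\frac{y^2s^2}{2+y^2s^2/6}<\frac{y^2s^2}{2+s^2/2}<\frac{y^2s^2}{1+\sqrt{1+s^2}}\\
&=y^2\big(\sqrt{1+s^2}-1\big)\le(\cosh y-1)\big(\sqrt{1+s^2}-1\big).
\end{split}
\end{equation}
This proves the claim, and with it our main result.

\emph{For every universe satisfying (a)--(d), other than exact de Sitter space, and for every $\tau\ge y_*/(nH_*)$,}
\begin{equation}\label{main}
0<S(t+\tau)-S(t)<S(t)-S(t-\tau)\qquad\text{for all sufficiently large }t .
\end{equation}

The left inequality follows from (\ref{asym}), since the integral of $P$ over an interval of length $\tau$ is eventually bounded below by a positive constant. The time from which (\ref{main}) holds depends on the solution. The bound on $\tau$ depends only on $nH_*$, whatever the masses, interactions, abundances, curvature and couplings. Since $y_*<3\le n$, one Hubble time $\tau=1/H_*$ always suffices. By (\ref{loe}), equation (\ref{main}) says that the average of $H(N_{surf}-N_{bulk})$ over such an interval decreases. This is the sense in which the universe reduces its holographic discrepancy.

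\subsection{Optimality of the time scale}

Let $0<y<y_*$. For small $s$, the right hand side of (\ref{key}) minus the left hand side is
\begin{equation}
\tfrac12s^2(\cosh y-1-y^2)+O(s^4)<0 .
\end{equation}
Take a single field with a quadratic potential, no fluid, and a mass corresponding to such an $s$. Then $\xi=1$ and the oscillating term in (\ref{DS}) exceeds the constant term in amplitude. Hence $\Delta_\tau S$ changes sign infinitely often for every non-trivial solution. \emph{The constant $y_*$ cannot be lowered, in any of the theories considered.} For $n=3$ the optimal interval is $0.994/H_*$.

A time of order $1/(nH_*)$ is needed for any other way of averaging as well. Let $\bar S(t)=\int S(t+u)\,dw(u)$, where $w$ is a probability measure on an interval of length $L$. For a single heavy field, averaging multiplies the relative amplitude $\mu$ in (\ref{Sdd}) by $|\langle e^{2i\omega u}\rangle|$, the mean being taken with the normalized weight $e^{-\Gamma u}dw$. The variance of $u$ is at most $L^2/4$, so $|\langle e^{2i\omega u}\rangle|^2\ge1-\omega^2L^2$. Since $\mu^2=1+4\omega^2/\Gamma^2$, the new amplitude exceeds one for small $\omega$ whenever $L<2/\Gamma$. No average over a window shorter than $2/(nH_*)$ can make the entropy eventually concave for all masses.

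\section{Entropy maximization in an inhomogeneous universe}

One might expect inhomogeneity to dephase the oscillations across the horizon and so restore (\ref{PR}). We shall now show that this does not happen. We work in $(3+1)$ dimensional Einstein gravity with one scalar field and no symmetry. We use the event horizon of an observer, since an apparent horizon is no longer singled out by spherical symmetry.

\subsection{The class of spacetimes}

Let $U(0)>0$, $U'(0)=0$ and $U''(0)=m^2>0$. Choose units with $H_*^2=8\pi L_P^2U(0)/3=1$, and set $\lambda=\mathrm{Re}\,(3/2-\sqrt{9/4-m^2})$. Ringstr\"om proved the following \cite[Theorem 2]{Rin}. If smooth initial data on a ball are close enough, in a Sobolev norm, to de Sitter data with $\phi=0$, then their development contains a solid cylinder, with coordinates $t\ge0$ and $x$, on which
\begin{equation}\label{ring}
\begin{gathered}
g_{00}+1=O(e^{-bt}),\qquad g_{0i}=O(1),\qquad e^{-2t}g_{ij}-h^0_{ij}(x)=O(e^{-bt}),\\
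\phi=\phi_0(t,x)+O(e^{-(\lambda+\epsilon)t}).
\end{gathered}
\end{equation}
Here $h^0$ is a smooth Riemannian metric and $b$ is any number below $2\min(1,\lambda)$. The estimates persist under any number of space derivatives and one time derivative. With smooth functions $c_1(x)$ and $c_2(x)$, the leading term is
\begin{equation}
\phi_0=\begin{cases}c_1e^{-\lambda t},& m<3/2,\\ (c_1+c_2t)e^{-3t/2},& m=3/2,\\ (c_1\cos\omega t+c_2\sin\omega t)e^{-3t/2},& m>3/2.\end{cases}
\end{equation}
Our derivation uses only (\ref{ring}) and the field equations, so it applies to any solution with these asymptotics. As $\lambda\le3/2$, we can and do fix $b$ with $\lambda<b<2\min(1,\lambda)$.

The shift vector $g^{ij}g_{0j}$ is $O(e^{-2t})$. Carrying the space coordinates along the normals of the slices removes it, and changes the coordinates by $O(e^{-2t})$. The estimates are preserved, and with $\eta=e^{-t}$ the metric becomes
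\begin{equation}
ds^2=\eta^{-2}\left(-\alpha^2d\eta^2+h_{ij}dx^idx^j\right),\qquad \alpha=1+O(\eta^b),\quad h=h^0+O(\eta^b).
\end{equation}

\subsection{Geometry of the horizon}

An observer ends at a point $x_0$ of future infinity, $\eta=0$. The horizon is ruled by the light rays with the same end point. We take $x_0=0$ inside the cylinder, use normal coordinates for $h^0$ there, and let $S(t)$ be the area of the horizon on the slice $t$ divided by $4L_P^2$.

With $\eta$ as parameter, the rays follow the Hamiltonian $\mathcal H=\alpha(h^{ij}p_ip_j)^{1/2}$. For non-zero momentum $p_i$, this function and its derivatives in $(x,p)$ are continuous up to $\eta=0$. So for each unit vector $\hat n$ there is a ray with $x=0$ and $p=\hat n$ at $\eta=0$, depending smoothly on $\hat n$. Since $\mathcal H$ is homogeneous of degree one in $p$, the product $p_i\,\partial x^i/\partial\hat n$ is conserved. It vanishes at $\eta=0$, so the rays form a null hypersurface.

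Along the rays $|x|=O(\eta)$. There $\mathcal H-|p|$ and its $p$-derivatives are $O(\eta^b)$, while $\partial_x\mathcal H$ and $\partial_x\partial_p\mathcal H$ are $O(\eta^{\min(1,b)})$, and $\partial_x^2\mathcal H$ is bounded. Since $b<2$, Hamilton's equations and their linearization in $\hat n$ give
\begin{equation}
p=\hat n+O(\eta^b),\qquad \eta\frac{dp}{d\eta}=O(\eta^b),\qquad \frac{dx}{d\eta}=\hat n+O(\eta^b),
\end{equation}
together with the same estimates for one derivative in $\hat n$. Thus $X=x/\eta$ satisfies $X=\hat n+O(\eta^b)$ and $dX/dt=O(\eta^b)$, again with one angular derivative.

The metric on a section of the horizon is $h_{ij}\partial_AX^i\partial_BX^j$. It differs from the unit round metric by $O(e^{-bt})$, and its time derivative along the rays is $O(e^{-bt})$. Let $\ell$ be the generator with $\ell(t)=1$. Its expansion $\theta$ and shear $\sigma$ are then $O(e^{-bt})$. The affine tangent has time component $e^{-t}(h^{ij}p_ip_j)^{1/2}/\alpha$, so $\nabla_\ell\ell=\kappa\ell$ with $\kappa=1+O(e^{-bt})$. Finally, $dx/dt=O(e^{-t})$ gives
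\begin{equation}
(\ell\phi)^2=F(t)+O(e^{-(2\lambda+\epsilon)t}),\qquad F(t)=[\partial_t\phi_0(t,x_0)]^2 .
\end{equation}

\subsection{Evolution of the entropy}

The Raychaudhuri equation reads
\begin{equation}
\dot\theta=\kappa\theta-\tfrac12\theta^2-\sigma_{AB}\sigma^{AB}-8\pi L_P^2(\ell\phi)^2 .
\end{equation}
The terms $(\kappa-1)\theta$, $\theta^2$ and $\sigma_{AB}\sigma^{AB}$ are $O(e^{-2bt})$, and $2b>2\lambda$. Hence $\dot\theta-\theta=-8\pi L_P^2F+O(e^{-(2\lambda+\epsilon)t})$, uniformly over the horizon. As $\theta$ is bounded, we integrate this from infinity. The first two derivatives of the area are the integrals of $\theta$ and $\dot\theta+\theta^2$ over the section, whose area is $4\pi+O(e^{-bt})$. We obtain
\begin{equation}\label{event}
\dot S=8\pi^2\int_0^\infty e^{-u}F(t+u)\,du+O(e^{-(2\lambda+\epsilon)t}),
\end{equation}
and the differentiated formula holds for $\ddot S$ with the same error. This extends to all data of the form (\ref{ring}) the known proportionality between the scalar flux across a nearly de Sitter horizon and $\dot\phi^2$ \cite{FK}.

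Suppose that $\phi_0(\cdot,x_0)$ is not identically zero. For $m\le3/2$, the leading term of (\ref{event}) is $e^{-2\lambda t}$ times a polynomial with positive leading coefficient. So $\dot S>0$ and $\ddot S<0$ at late times. For $m>3/2$, $F$ is a positive multiple of $e^{-3t}[1+\cos(2\omega t+\psi)]$. The integral multiplies the constant part by $1/4$ and the complex amplitude of the oscillating part by $1/(4-2i\omega)$. The result is precisely the type II form (\ref{typeII}), with $\Gamma=3$ and
\begin{equation}
\xi=\left(1+\frac{\omega^2}{4}\right)^{-1/2}<1,\qquad \Xi^2=\xi^2\mu^2=\frac{1+4\omega^2/9}{1+\omega^2/4}>1 .
\end{equation}
The calculations of section 4 now apply without change. Restoring $H_*$, we conclude:

\emph{For every observer with $\phi_0(\cdot,x_0)\not\equiv0$, the entropy increases at late times to $\pi/(L_P^2H_*^2)$. It is eventually concave if and only if $m\le3H_*/2$. For every mass, (\ref{main}) holds whenever $\tau\ge y_*/(3H_*)$.}

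For $m\ge3/2$ the observers left out are exceptional. Suppose that $c_1$ and $c_2$ vanish on a ball $|x-x_0|<r$. The wave equation expresses $\partial_t^2\phi+3\partial_t\phi+m^2\phi$ as a combination of $\phi$, $\partial_t\phi$ and space derivatives of $\phi$, with exponentially decaying coefficients. Each integration from infinity then improves the decay rate of $\phi$ on the ball by a fixed amount, so $\phi$ decays faster than any exponential. For large $C$, the boundary of the region $|x-x_0|\le r/2-Ce^{-t}$ moves outward faster than light. The field energy in this region therefore obeys $\dot{\mathcal E}\ge-C'\mathcal E$, which forces $\mathcal E=0$. So the result covers an open dense subset of those end points near which the field is not identically zero.

\section{Conclusions}

We have examined whether the law of emergence leads to the maximization of horizon entropy when the evolution of matter is taken into account. For the universes specified in sections 3.1 and 5.1, our findings are as follows.
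\begin{itemize}
\item Holographic equipartition and a finite limiting entropy follow from the equations of motion, for any spatial curvature, in Einstein, Gauss-Bonnet and Lovelock gravity.
\item These facts do not imply $\ddot S<0$ in the long run. For a single field the necessary and sufficient condition is $m^2\le n^2H_*^2/4$. For mixtures, the outcome is fixed by the type of the solution and the number $\Xi$, apart from the borderline $\Xi=1$.
\item The entropy gains over successive intervals of length $\tau\ge y_*/(nH_*)$ always decrease in the long run, and the constant $y_*$ is optimal.
\item The mass bound and the finite time law also hold for the event horizon in four dimensions, without any symmetry.
\end{itemize}
Entropy maximization is thus a general consequence of the emergence of space in these universes, once the entropy is compared over about a Hubble time. The gravitational couplings enter the mass bound and this time scale only through $H_*$.

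Some questions remain open.
\begin{itemize}
\item Degenerate minima and energy exchange between fields and fluids lie outside our assumptions.
\item We have not treated inhomogeneous universes in more than four dimensions, where the shear of the horizon can compete with the flux of a heavy field.
\item Quantum fields can violate $\rho+p\ge0$, which we used through the bound $\sum\xi_I\le1$. It would be of interest to know whether the generalized entropy obeys a law like (\ref{main}).
\end{itemize}

\noindent\textbf{Data availability}\\
This work is analytical and involves no data sets.

\end{document}
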